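\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof that MAX SAT has no $\frac78$-approximation\\ algorithm, assuming UGC and $\mathsf{P}\ne\mathsf{NP}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brakensiek, Huang, Potechin and Zwick recently proved that, assuming the Unique Games Conjecture (UGC) and $\mathsf{P}\ne\mathsf{NP}$, MAX 5-SAT cannot be approximated within $0.8742$ and MAX 9-SAT cannot be approximated within $0.8734$. Their proof combines Raghavendra's theorem with SDP integrality gaps that are evaluated numerically.

We give a simpler proof of both bounds. It reduces directly from Unique Games and uses no semidefinite programming, no Gaussian analysis and no numerical optimization. The only outside result it needs is the hypercontractive inequality.
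\end{abstract}

\paragraph{\footnotesize The Unique Games Conjecture} {\footnotesize OpenAI has announced a proof of UGC \cite{OAI}. We do not rely on it, and keep UGC as a hypothesis.}

\paragraph{\footnotesize AI Disclosure} {\footnotesize This paper was written by an AI model. No software was used for the calculations.}

\section{Introduction}

An instance of MAX SAT is a list of weighted clauses, and we seek an assignment satisfying as much weight as possible. In MAX $k$-SAT every clause has at most $k$ literals. H{\aa}stad \cite{H01} proved that beating the ratio $\frac78$ is \textsf{NP}-hard already for MAX 3-SAT, where this ratio can be attained \cite{KZ97,Z02}. For clauses of unrestricted length the best proved ratio was long $0.7968$ \cite{ABZ05}, and Deng \cite{D26} has just raised it to $\frac56$.

Whether $\frac78$ can be attained for all of MAX SAT was open until Brakensiek, Huang, Potechin and Zwick \cite{BHPZ} ruled it out under UGC \cite{K02}. They extended an integrality gap of Halperin and Zwick \cite{HZ01}, and applied Raghavendra's theorem \cite{R08}, which turns any gap for the basic SDP relaxation into a hardness result.

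\subsection{Our results}

We give a new proof of the main theorem of \cite{BHPZ}.

\begin{theorem}\label{T-main}
Assume UGC and $\mathsf{P}\ne\mathsf{NP}$. Then no polynomial-time algorithm achieves (a) a ratio of at least $0.8742$ for MAX $5$-SAT, or (b) a ratio of at least $0.8734$ for MAX $9$-SAT.
\end{theorem}

The proof removes both of the heavy steps in the original.

The first is Raghavendra's theorem. An appendix of \cite{BHPZ} remarks that the moments of its SDP solutions are those of a mixture of two product distributions. We start from that mixture. In a long code test we exchange the local distribution of a clause for the mixture, one coordinate at a time. After conditioning on the components of the mixture, the queries are independent, and the soundness can be read off. We never construct vectors or gap instances.

The second is the numerical optimization. For part (b), \cite{BHPZ} uses nine-digit weights and maximizes a function defined implicitly by an equation of degree~8. We use the weights $141,86,243,86,12,12,7$ and eliminate one variable explicitly, by applying the AM--GM inequality twice. Descartes' rule of signs then locates all the critical points. Each part comes down to a few evaluations of explicit polynomials.

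\subsection{Relation to earlier work}

The clause types, the mixture, the weights for MAX 5-SAT, and all local distributions except the one for 9-clauses are taken from \cite{BHPZ}. We verify everything that we use about them. Our reduction follows the template of Khot, Kindler, Mossel and O'Donnell \cite{KKMO}. Exchanging coordinates one at a time is Lindeberg's method, which also underlies the invariance principle \cite{MOO,M10}. The closest precedents for Theorem~\ref{T-red} below are the hardness results of Austrin and Mossel \cite{AM09} for pairwise independent distributions, and of Austrin and H{\aa}stad \cite[Theorem 6.3]{AH13} for uniformly positively correlated ones. Its statement also follows from \cite{R08} and the appendix of \cite{BHPZ}. What we add is the short direct proof, the small weights for MAX 9-SAT, and the analysis of Section~\ref{S-ineq}.

\subsection{Organization of the paper}

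Section~\ref{S-red} gives the reduction. Section~\ref{S-con} describes the two constructions and derives Theorem~\ref{T-main} from two polynomial inequalities, which are proved in Section~\ref{S-ineq}.

\section{Hardness from matching moments}\label{S-red}

A \emph{construction} for MAX $k$-SAT consists of finitely many \emph{families} of Boolean variables and the following data.
\begin{itemize}
\item A \emph{global distribution} $\nu$. It draws $\tau$ from a finite set, and then sets the variables to $1$ independently, with probabilities depending only on $\tau$ and the family. We require the overall mean $m_P$ of a variable of family $P$ to lie in $(0,1)$.
\item Finitely many \emph{clause types} $t$, with rational weights $w_t>0$. Each is a clause on at most $k$ distinct variables.
\item For each type $t$, a \emph{local distribution} $\mu_t$ on its variables that has the same first and second moments as $\nu$.
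\end{itemize}
Let $W=\sum_t w_t$ and $c=\sum_t w_t\Pr_{\mu_t}[t\text{ is satisfied}]$. Let $L\bigl((x_P)_P\bigr)$ be the expected weight of the falsified types when each variable of family $P$ is independently \emph{false} with probability $x_P$.

\begin{theorem}\label{T-red}
Suppose that $c>0$ and that $L\ge L_0$ whenever all $x_P\in[0,1]$. Under UGC, it is \textsf{NP}-hard to approximate MAX $k$-SAT within any factor larger than $(W-L_0)/c$.
\end{theorem}

\subsection{Preliminaries}

A \emph{unique game} is a distribution, with rational probabilities, on triples $(u,v,\pi)$. Here $u\in U$ and $v\in V$ for disjoint finite sets $U,V$, and $\pi$ is a permutation of $[R]$. Its value is the maximum of $\Pr[\sigma(v)=\pi(\sigma(u))]$ over labelings $\sigma:U\cup V\to[R]$. UGC states that for every $\eta>0$ there is an $R$ for which it is \textsf{NP}-hard to distinguish value at least $1-\eta$ from value at most $\eta$.

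For $f:\{0,1\}^R\to\mathbb{R}$, let $D_if(s)=f(s^{i\to1})-f(s^{i\to0})$.

\begin{lemma}\label{L-swap}
Let $\mu,\nu$ be distributions on $\{0,1\}^r$ with the same first and second moments, and let $h_1,\dots,h_r:\{0,1\}^R\to[0,1]$. Let $s_1,\dots,s_r$ be the rows of an $r\times R$ matrix whose columns are drawn independently, either all from $\mu$ or all from $\nu$. Then
\[
\Bigl|\Exp_\mu\prod_j h_j(s_j)-\Exp_\nu\prod_j h_j(s_j)\Bigr|\;\le\;2^r\sum_{j}\sum_{i}\Exp\,|D_ih_j(s_j)|^3 .
\]
\end{lemma}

\begin{proof}
Switch the columns from $\mu$ to $\nu$ one at a time. The distribution of each single row never changes. When switching column $i$, fix the other columns and call its entries $\xi_1,\dots,\xi_r$. Then $h_j(s_j)=\alpha_j+\beta_j\xi_j$, where $\alpha_j\in[0,1]$ and $\beta_j=D_ih_j(s_j)\in[-1,1]$ are fixed. Expand $\prod_j(\alpha_j+\beta_j\xi_j)$ into $2^r$ terms. A term of degree at most $2$ in $\xi$ has the same mean under $\mu$ and $\nu$. The mean of any other term changes by at most $\max_j|\beta_j|^3$. Average over the other columns and sum over $i$.
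\end{proof}

When a function on $\{0,1\}^R$ is attached to a family $P$, its norms refer to independent bits of mean $m_P$. Applying \emph{$\rho$-noise} to a string keeps each bit with probability $\rho$, and otherwise resamples it with mean $m_P$. We write $T_\rho f(s)$ for the mean of $f$ after $\rho$-noise is applied to $s$. Let $\lambda=\min_P\min\{m_P,1-m_P\}$. The hypercontractive inequality \cite[Chapter 10]{O14} says that
\[
\|T_\rho f\|_q\le\|f\|_2\qquad\text{if } q>2 \text{ and } 0\le\rho\le(q-1)^{-1/2}\lambda^{1/2-1/q}.
\]
Fix a small rational $\eps>0$ and let $\rho=1-\eps$. The bound on $\rho$ tends to $1$ as $q\to2$, so the inequality holds with $q=2+2\theta$ for some $\theta\in(0,\frac12]$ that does not depend on $R$.

Let $I_i(f)=\|D_iT_\rho f\|_2^2$ and $M=2/(\lambda\eps)$. Every $f:\{0,1\}^R\to[0,1]$ satisfies
\begin{equation}\label{E-inf}
\sum_i I_i(f)\le M\qquad\text{and}\qquad \Exp\,|D_iT_{\rho^2}f|^3\le I_i(f)^{1+\theta}.
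\end{equation}
Indeed, in the orthonormal Fourier basis the sum equals $\sum_S|S|\rho^{2|S|}\hat f(S)^2/\bigl(m_P(1-m_P)\bigr)$, and $|S|\rho^{2|S|}\le1/\eps$. For the second bound, $|D_iT_{\rho^2}f|\le1$, so we may lower the exponent from $3$ to $q$. Now apply hypercontractivity to $D_iT_{\rho^2}f=\rho\,T_\rho(D_iT_\rho f)$.

\subsection{Proof of Theorem~\ref{T-red}}

Given a unique game, create a variable $(v,P,s)$ for every $v\in V$, family $P$ and string $s\in\{0,1\}^R$. Define $\pi s$ by $(\pi s)_{\pi(i)}=s_i$. The weight of a clause is the probability that the following experiment outputs it.
\begin{enumerate}
\item Pick a type $t$ with probability $w_t/W$. Let $P_1,\dots,P_r$ be the families of its variables.
\item Pick $u$ from its marginal distribution, and then $r$ independent triples $(u,v_j,\pi_j)$ conditioned on~$u$.
\item Draw an $r\times R$ matrix with independent columns from $\mu_t$. Apply $\rho^2$-noise independently to each row $s_j$, obtaining $s_j'$.
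\item Output the clause of type $t$ whose $j$-th variable is $(v_j,P_j,\pi_js_j')$.
\end{enumerate}

\paragraph{Completeness.} Let $\sigma$ have value at least $1-\eta$, and give $(v,P,s)$ the value $s_{\sigma(v)}$. Except with probability $k(\eta+2\eps)$, all $r$ triples are satisfied and no entry of column $\sigma(u)$ is resampled. In that case the variables of the clause receive the entries of this column, which was drawn from $\mu_t$. Hence the satisfied weight is at least $c/W-k(\eta+2\eps)$.

\paragraph{Soundness.} Let the game have value at most $\eta$, and fix any assignment. Let $f_{v,P}(s)$ be the value it gives to $(v,P,s)$, and let
\[
f_{u,P}(s)=\Exp[f_{v,P}(\pi s)\mid u],\qquad g_{u,P}=T_{\rho^2}f_{u,P}.
\]
Given $t$, $u$ and the rows $s_j$, the values of the $r$ literals are independent. So the clause is falsified with probability $\prod_jh_j(s_j)$, where $h_j=1-g_{u,P_j}$ for a positive literal and $h_j=g_{u,P_j}$ for a negative one.

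Suppose first that the columns were drawn from $\nu$ instead of $\mu_t$. Condition on $u$ and on the choices $\tau_1,\dots,\tau_R$ made in the columns. The rows are now independent, and the distribution of a row depends only on its family. Let $x_P$ be the conditional mean of $1-g_{u,P}$ on a row of family $P$. Averaging over $t$, the clause is falsified with probability $L\bigl((x_P)_P\bigr)/W\ge L_0/W$.

By Lemma~\ref{L-swap} and \eqref{E-inf}, returning to $\mu_t$ changes the probability by at most
\begin{equation}\label{E-err}
k2^k\max_P\ \Exp_u\sum_iI_i(f_{u,P})^{1+\theta}.
\end{equation}
To bound this, fix $P$ and omit it from the notation. Independently give each vertex $a\in U\cup V$ a random label, choosing $i$ with probability at least $I_i(f_a)/M$. This is possible by \eqref{E-inf}. By convexity, $I_i(f_u)\le\Exp[I_{\pi(i)}(f_v)\mid u]$. The expected value of the labeling is at most $\eta$, so
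\[
M^2\eta\;\ge\;\Exp_{(u,v,\pi)}\sum_iI_i(f_u)\,I_{\pi(i)}(f_v)\;\ge\;\Exp_u\sum_iI_i(f_u)^2 .
\]
H\"older's inequality and \eqref{E-inf} now bound \eqref{E-err} by $k2^kM^{1-\theta}(M^2\eta)^\theta$. Thus the satisfied weight is at most $(W-L_0)/W+k2^kM^{1+\theta}\eta^\theta$.

\medskip
Choosing first $\eps$ and then $\eta$ small makes the error terms in both cases as small as we wish. Then $R$ is a constant and the instance has polynomial size. The finitely many probabilities in step~3 may be replaced by rational approximations, with arbitrarily small error. Repeated literals in a clause are merged. Tautologies may be deleted, since an approximate solution of the remaining instance is at least as good an approximation for the whole instance. \qed

\section{The constructions for MAX 5-SAT and MAX 9-SAT}\label{S-con}

We use three families $X,Y,Z$. Let $p=(7-\sqrt{13})/18=0.188580\ldots$, a root of $9p^2-7p+1$. The global distribution $\nu$ sets the variables of the three families to $1$ with probabilities
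\[
\bigl(\tfrac23-p,\ \tfrac23,\ \tfrac12\bigr)\ \text{ if }\tau=1,\qquad
\bigl(2p-\tfrac13,\ \tfrac16,\ \tfrac12\bigr)\ \text{ if }\tau=2,
\]
where $\tau=1$ with probability $\frac13$ and $\tau=2$ otherwise. For distinct variables this gives
\begin{equation}\label{E-mom}
\begin{gathered}
\Exp X=p,\qquad \Exp Y=\tfrac13,\qquad \Exp Z=\tfrac12,\\
\Exp X_1X_2=3p^2-\tfrac43p+\tfrac29=p-\tfrac19,\qquad \Exp XY=\tfrac19,\qquad \Exp Y_1Y_2=\Exp YZ=\tfrac16 .
\end{gathered}
\end{equation}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcc}
\toprule
Clause type & Local distribution & $w_t$ ($k=5$) & $w_t$ ($k=9$)\\
\midrule
$\neg X$ & $1$: $p$;\quad $0$: $1-p$ & 32 & 141\\
$Y_1\vee Y_2\vee\neg Y_3$ & $110,101,011$: $\frac16$ each;\quad $000$: $\frac12$ & 19 & 86\\
$X_1\vee X_2\vee X_3\vee\neg Y$ & $1001,0101,0011$: $\frac19$ each;\quad $1110$: $p-\frac19$;\quad $0000$: $\frac79-p$ & 57 & 243\\
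$Y_1\vee\dots\vee Y_5$ & $11111$ and the five strings with a single $1$: $\frac16$ each & 26 & 86\\
$Y_1\vee Y_2\vee Y_3\vee Z$ & $1000,0100,0010,1111$: $\frac16$ each;\quad $0001$: $\frac13$ & -- & 12\\
$Y_1\vee Y_2\vee Y_3\vee\neg Z$ & $1001,0101,0011,1110$: $\frac16$ each;\quad $0000$: $\frac13$ & -- & 12\\
$X_1\vee\dots\vee X_9$ & a single $1$: $\frac{8-9p}{7}$ in total;\quad a single $0$: $\frac{9p-1}{7}$ in total & -- & 7\\
\bottomrule
\end{tabular}
\caption{The two constructions. Strings list the values of the variables, not of the literals. In the last row the position of the exceptional bit is uniform.}\label{Tab}
\end{table}

The clause types are listed in Table~\ref{Tab}. In the first six rows, the moments \eqref{E-mom} can be read off directly. In the last row, $\Exp X_1=\frac{8-9p}{63}+\frac{8(9p-1)}{63}=p$. Also, the event $X_1=1,X_2=0$ has probability $\frac19$ for both kinds of strings, so $\Exp X_1X_2=p-\frac19$.

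Every local distribution except the first always satisfies its clause. Hence $c=W-w_1p$, where $w_1$ is the weight of $\neg X$.

Let $x,y,z$ be the probabilities that variables of $X,Y,Z$ are false. The two types containing $Z$ contribute $12y^3z+12y^3(1-z)=12y^3$ to $L$, so $z$ drops out. The expected falsified weights are
\begin{align*}
L_5(x,y)&=32(1-x)+19y^2(1-y)+57x^3(1-y)+26y^5,\\
L_9(x,y)&=141(1-x)+86y^2(1-y)+243x^3(1-y)+86y^5+12y^3+7x^9 .
\end{align*}

\begin{lemma}\label{L-ineq}
For all $x,y\in[0,1]$ we have $L_5(x,y)\ge22.133$ and $L_9(x,y)\ge97.54$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T-main}]
The total weights are $134$ and $587$, and $p<0.18859$. Therefore
\[
\frac{134-22.133}{134-32p}<\frac{111.867}{127.965}<0.8742,\qquad
\frac{587-97.54}{587-141p}<\frac{489.46}{560.408}<0.8734 .
\]
Both parts now follow from Theorem~\ref{T-red} and Lemma~\ref{L-ineq}.
\end{proof}

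\section{Proof of the two inequalities}\label{S-ineq}

We reduce both inequalities to the form $B(y)x^3+Q(y)\ge wx$, with polynomials $B\ge0$ and $Q>0$ on $[0,1]$. By AM--GM, applied to $Bx^3,Q/2,Q/2$, this holds for all $x\ge0$ provided that
\begin{equation}\label{E-goal}
F(y):=B(y)\,Q(y)^2\;\ge\;\tfrac{4}{27}w^3 .
\end{equation}
We have $F'=Q\varphi$, where $\varphi=B'Q+2BQ'$, so the sign of $\varphi$ tells us where $F$ increases. Approximate roots of $\varphi$ will be enough. If $\varphi(y^*)=0$ then $|F'(y)|\le|y-y^*|\max Q\max|\varphi'|$, with maxima taken over $[0,1]$. Integrating, for $y^*,y_0\in[0,1]$ we get
\begin{equation}\label{E-near}
|y_0-y^*|\le10^{-4}\quad\Longrightarrow\quad|F(y^*)-F(y_0)|\le\tfrac12\,10^{-8}\max Q\,\max|\varphi'| .
\end{equation}
We bound $\max Q$ by the sum of the positive coefficients of $Q$, and $\max|\varphi'|$ by the sum of the absolute values of the coefficients of $\varphi'$. All coefficients displayed below are exact.

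\subsection{MAX 5-SAT}

Suppose first that $y\ge0.82$. Then $\partial L_5/\partial x\le-32+171(1-y)<0$, so $L_5(x,y)\ge G(y):=L_5(1,y)$. On $[0.82,1]$ we have $G''=38-114y+520y^3>200$. Since $G(0.84)>22.138$ and $|G'(0.84)|<0.6$, Taylor's theorem gives $G\ge22.138-0.6^2/400>22.133$.

Now let $y\le0.82$. We have $L_5-22.133=Bx^3+Q-32x$, where
\[
B=57(1-y),\qquad Q=9.867+19y^2-19y^3+26y^5 .
\]
By \eqref{E-goal}, it suffices to show that $F\ge4855>\frac4{27}32^3$ on $[0,0.82]$. With $t=y-0.4$,
\begin{align*}
\varphi/57&=-9.867+76y-209y^2+133y^3+260y^4-286y^5\\
&=-0.66764+t\,(2.592+17.16t+91.4t^2)-t^4(312+286t).
\end{align*}
The quadratic in parentheses has negative discriminant, so $\varphi<0$ for $-0.4\le t\le0$. By Descartes' rule of signs, $\varphi$ has at most two roots with $t>0$. We have
\[
\varphi(0.5227)\approx-0.06,\qquad \varphi(0.5229)\approx0.03,\qquad \varphi(1)<0 .
\]
Thus, on $[0,1]$, $F$ decreases up to a point $y^*$ within $10^{-4}$ of $0.5228$, then increases, and then decreases. Its minimum on $[0,0.82]$ is at $y^*$ or at $0.82$. Now $F(0.82)>4878$ and $F(0.5228)>4855.3$. Since $Q<55$ and $|\varphi'|<2\cdot10^5$, the error in \eqref{E-near} is less than $0.06$. Hence $F(y^*)>4855$, as required.

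\subsection{MAX 9-SAT}

We first remove the ninth power of $x$. Since $7\cdot19.8^2>14^3$, AM--GM gives
\[
7x^9+19.8y^9+19.8y^9\;\ge\;42x^3y^6 .
\]
Hence $L_9-97.54\ge Bx^3+Q-141x$, where
\[
B=243(1-y)+42y^6,\qquad Q=43.46+86y^2-74y^3+86y^5-39.6y^9 .
\]
Here $Q>0$ on $[0,1]$, because $43.46>39.6$ and $86>74$. By \eqref{E-goal}, it suffices to show that $F\ge4\cdot47^3=415292$ on $[0,1]$. This time
\begin{align*}
\varphi={}&-10560.78+83592y-212382y^2+125874y^3+208980y^4-218926.08y^5\\
&+36120y^7-210506.4y^8+182833.2y^9+57792y^{10}-39916.8y^{14}.
\end{align*}
The coefficients of $(1+y+y^2)\varphi$ are sums of three consecutive coefficients of $\varphi$. In order of increasing degree their signs are
\[
-\ \ +\ \ -\ \ -\ \ +\ \ +\ \ -\ \ -\ \ -\ \ +\ \ +\ \ +\ \ +\ \ 0\ \ -\ \ -\ \ -\,.
\]
There are six sign changes, so $\varphi$ has at most six positive roots, counted with multiplicity. Direct evaluation gives the following rounded values.
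\begin{center}
\begin{tabular}{cccc}
\toprule
$y_0$ & $\varphi(y_0-10^{-4})$ & $\varphi(y_0+10^{-4})$ & $F(y_0)$\\
\midrule
$0.3124$ & $-0.27$ & $0.27$ & $415339.8$\\
$0.5728$ & $-0.08$ & $0.09$ & $415383.1$\\
$0.8245$ & $-0.40$ & $0.34$ & $415322.3$\\
\bottomrule
\end{tabular}
\end{center}
The table exhibits five roots in $(0,1)$. A sixth lies in $(1,\infty)$, since $\varphi(1)=2899.14>0$ and the leading coefficient is negative. So there are no other positive roots, and the minimum of $F$ on $[0,1]$ is attained at a root of $\varphi$ within $10^{-4}$ of one of the three points $y_0$. Since $Q<216$ and $|\varphi'|<8\cdot10^6$, the error in \eqref{E-near} is less than $9$. Hence $F>415322-9>415292$ on $[0,1]$. This completes the proof of Lemma~\ref{L-ineq}. \qed

\section{Concluding remarks}

Our ratios are about $0.874197$ for MAX 5-SAT and $0.873396$ for MAX 9-SAT. They give Theorem~\ref{T-main} in full, though they are slightly above the finer numerical values $0.874188$ and $0.873374$ reported in \cite{BHPZ}. Theorem~\ref{T-red} applies to any construction whose moments come from a mixture of product distributions. We have not tried to extend it to the correlated construction for MAX 4-SAT announced in \cite{BHPZ}.

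\begin{thebibliography}{99}\small
\bibitem{AH13} P.~Austrin and J.~H{\aa}stad. On the usefulness of predicates. \emph{ACM Trans. Comput. Theory} 5(1), 2013. Theorem numbering as in arXiv:1204.5662.
\bibitem{AM09} P.~Austrin and E.~Mossel. Approximation resistant predicates from pairwise independence. \emph{Comput. Complexity} 18(2), 2009.
\bibitem{ABZ05} A.~Avidor, I.~Berkovitch and U.~Zwick. Improved approximation algorithms for MAX NAE-SAT and MAX SAT. \emph{WAOA}, 2005.
\bibitem{BHPZ} J.~Brakensiek, N.~Huang, A.~Potechin and U.~Zwick. No polynomial-time $\frac78$-approximation algorithm for MAX SAT, assuming UGC and $\mathsf{P}\ne\mathsf{NP}$. arXiv:2611.38240, 2026.
\bibitem{D26} B.~Deng. A 5/6-approximation algorithm for general weighted MAX-SAT. arXiv:2612.14603, 2026.
\bibitem{HZ01} E.~Halperin and U.~Zwick. Approximation algorithms for MAX 4-SAT and rounding procedures for semidefinite programs. \emph{J. Algorithms} 40(2), 2001.
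\bibitem{H01} J.~H{\aa}stad. Some optimal inapproximability results. \emph{J. ACM} 48(4), 2001.
\bibitem{KZ97} H.~Karloff and U.~Zwick. A 7/8-approximation algorithm for MAX 3SAT? \emph{FOCS}, 1997.
\bibitem{K02} S.~Khot. On the power of unique 2-prover 1-round games. \emph{STOC}, 2002.
\bibitem{KKMO} S.~Khot, G.~Kindler, E.~Mossel and R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J. Comput.} 37(1), 2007.
\bibitem{M10} E.~Mossel. Gaussian bounds for noise correlation of functions. \emph{Geom. Funct. Anal.} 19(6), 2010.
\bibitem{MOO} E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171(1), 2010.
\bibitem{O14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{OAI} OpenAI. The Unique Games Theorem. Preprint, \texttt{github.com/openai/math}, September 2026.
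\bibitem{R08} P.~Raghavendra. Optimal algorithms and inapproximability results for every CSP? \emph{STOC}, 2008.
\bibitem{Z02} U.~Zwick. Computer assisted proof of optimal approximability results. \emph{SODA}, 2002.
\end{thebibliography}

\end{document}
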